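\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\theenumi{\roman{enumi}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\vE}{\mathcal E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\col}{\mathrm{col}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Non-contractible nodal sets on the 3-dim torus]
{Non-contractible nodal domains and nodal lines on the 3-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the isotopy classes of nodal sets of Laplace eigenfunctions on the standard three-dimensional flat torus. Every link, and every closed connected surface, is known to occur provided that it lies in a contractible part of the torus. We remove this hypothesis for links, which we approximate in $C^1$ by nodal lines of complex eigenfunctions, and for handlebodies, which we realize as nodal domains. It cannot be removed for all surfaces: we give an orientable surface of genus three which is not isotopic to a nodal component of any eigenfunction.
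\end{abstract}

\maketitle

\section{Introduction}

\subsection{Toral nodal topology}

Let $F$ be an eigenfunction of the Laplacian on $\T^3=\R^3/\Z^3$,
\[
-\Delta F=\lambda^2F,\qquad \lambda=2\pi\sqrt E .
\]
If $F$ is real-valued, its nodal set $F^{-1}(0)$ is typically a surface, and the components of the complement are the nodal domains. If $F$ is complex-valued, the nodal set is typically a link. We ask how these objects may be embedded in the torus.

In Euclidean space, Berry and Dennis \cite{BeD} found solutions of the Helmholtz equation with knotted nodal lines, and Enciso and Peralta-Salas \cite{EP} obtained arbitrary links and surfaces. See Sarnak and Wigman \cite{SW} and Canzani and Sarnak \cite{CS} for the topology of the nodal sets of random waves. On the torus, Enciso, Peralta-Salas and Torres de Lizaur \cite{EPT} proved that every link, and every closed connected orientable surface, is isotopic to a union of nodal components of an eigenfunction, {\em provided that it lies in a contractible subset}. They reproduce a Euclidean wave inside a ball of radius $O(1/\lambda)$, so the hypothesis is inherent in their method. On the other hand, numerical experiments \cite{TD} show nodal lines which wind around the torus.

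\begin{question}\label{question}
Can the contractibility hypothesis be removed?
\end{question}

The difficulty is a shortage of eigenfunctions. The eigenspace has dimension $N=\#\vE$, where
\[
\vE=\{\mu\in\Z^3:|\mu|^2=E\},
\]
and $N\le\lambda^{1+o(1)}$. A non-contractible curve is $\gg\lambda$ wavelengths long, so controlling $F$ along it uses up essentially the whole eigenspace.

\subsection{Statement of the main results}

The answer to Question~\ref{question} is positive for links and for boundaries of handlebodies, and negative for general surfaces. Below, $\Sc$ is a fixed infinite set of integers, defined in \S~\ref{sec:lattice}.

\begin{theorem}\label{thm:domains}
Let $H\subset\T^3$ be a finite disjoint union of smoothly embedded handlebodies of positive genus. For every sufficiently large $E\in\Sc$ there are a real eigenfunction $F$ of eigenvalue $4\pi^2E$ and an isotopy of $\T^3$ taking each component of $H$ to the closure of a nodal domain of $F$. The gradient of $F$ does not vanish on the boundaries of these domains.
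\end{theorem}

There is no restriction on the knotting, the linking or the homotopy classes of the handles. Thus the tube around any knot in $\T^3$ is isotopic to a nodal domain, and any Heegaard surface is isotopic to a nodal component. For nodal lines we can prescribe the shape as well.

\begin{theorem}\label{thm:lines}
Let $L\subset\T^3$ be a smooth link and $\epsilon>0$. For every sufficiently large $E\in\Sc$ there is a complex eigenfunction $F$ of eigenvalue $4\pi^2E$ such that some union of components of $F^{-1}(0)$ is a link $\epsilon$-close to $L$ in the $C^1$ topology, along which $dF$ has rank two. In particular every link in $\T^3$ is isotopic to a union of nodal lines.
\end{theorem}

\begin{theorem}\label{thm:obstruction}
There is a closed connected orientable surface of genus three in $\T^3$ which is not isotopic to a connected component of the nodal set of any eigenfunction.
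\end{theorem}

\begin{remark}
The surface in Theorem~\ref{thm:obstruction} does not separate the torus. We do not know whether every separating surface occurs. Nor do we treat all large eigenvalues: our proof needs $N/\lambda\to\infty$.
\end{remark}

\subsection{Outline of the paper and the main ideas}

We build $F$ from about $\lambda$ wave packets placed along a polygonal graph. In \S~\ref{sec:packets} the packets are designed so that their sum has the required nodal set {\em whatever signs they are given}. On the torus a packet does not decay, but leaves a tail of typical size $N^{-1/2}$ everywhere. With random signs the tails would add up to about $\sqrt{\lambda/N}$ at a typical point of the graph, and to $\sqrt{\log\lambda}$ times more at the worst point. This loss is too large, as $N/\lambda$ is not expected to exceed a multiple of $\log\log\lambda$.

We avoid it by choosing the signs with the partial colouring method of Spencer \cite{Sp} and Gluskin \cite{Gl} (Appendix~\ref{sec:appendix}), which plays a similar role in the construction of flat Littlewood polynomials \cite{BBMST}. The input is a set of moment bounds for the covariance function
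\[
r(x)=\frac1N\sum_{\mu\in\vE}e(\ip\mu x),\qquad e(t)=e^{2\pi it},
\]
proved on balls in \S~\ref{sec:lattice} and along the graph in \S~\ref{sec:moments}. The theorems are deduced in \S~\ref{sec:proofs}.

\subsection{A transfer principle along graphs}

We now state the main step. A {\em Herglotz wave} is a function
\[
w(x)=\int_{S^2}g(\omega)e^{i\ip\omega x}\,d\sigma(\omega),\qquad x\in\R^3,
\]
with smooth density $g$, where $\sigma$ is the uniform probability measure. Planar Herglotz waves are defined likewise, using $S^1$. To $w$ we attach the toral eigenfunction
\[
w^E(x)=\frac1N\sum_{\mu\in\vE}g(\mu/\sqrt E)\,e(\ip\mu x),
\]
which is real if $w$ is. Near the origin $w^E(x)$ is close to $w(\lambda x)$; this is a form of the inverse localization of \cite{EPT}. The following proposition does the same along a whole graph. In it $\eta>0$ is a small absolute constant.

\begin{proposition}\label{prop:transfer}
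Let $\Gamma_0\subset\T^3$ be an embedded finite graph whose edges are segments of length less than $1/10$. Fix $\tau>0$, and a number $c_I>0$ for each edge $I$. For each large $E\in\Sc$ one can move the vertices by at most $\tau$ so that the resulting graph $\Gamma$ has the following property.

Divide each edge $I$ into $m_I=\lfloor c_I\lambda\rfloor$ equal parts, and list the division points as $x_1,\dots,x_n$, a vertex being listed once for each of its edges. Let $w_1,\dots,w_n$ be Herglotz waves whose densities lie in a fixed bounded subset of $C^\infty(S^2)$. Then there are signs $s_j=\pm1$, equal to $1$ on any prescribed set of $O(1)$ indices, such that
\[
F(x)=\sum_js_jw_j^E(x-x_j)
\]
satisfies, for every fixed $R$ and uniformly in $i$,
\begin{equation}\label{eq:transfer}
F\Big(x_i+\frac y\lambda\Big)=\sum_{j:\,|x_i-x_j|\le\lambda^{\eta-1}}s_jw_j\big(y+\lambda(x_i-x_j)\big)+o(1)
\end{equation}
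in $C^1(\{|y|\le R\})$, as $E\to\infty$ in $\Sc$.
\end{proposition}

\section{Wave packets and oscillatory integrals}\label{sec:packets}

\subsection{Slowly varying planar waves}

By a {\em profile} we mean a function
\[
\psi(t,y)=\int_{S^1}g(t,\omega)e^{i\ip\omega y}\,d\omega,\qquad (t,y)\in\R\times\R^2,
\]
with $g\in C_c^\infty(\R\times S^1)$. When stretched in $t$, a profile is close to a Herglotz wave. It is important that the errors are absolutely summable over translates.

\begin{lemma}\label{lem:packet}
For every profile $\psi$ and $0<h<1$ there is a Herglotz wave $w$, real if $\psi$ is, such that $f(t,y)=w(t/h,y)-\psi(t,y)$ satisfies
\[
\sum_{l\in\Z}\big(|f|+|\nabla f|\big)(t-l,y)\ll_\psi h
\]
for all $(t,y)$. The density of $w$ depends continuously on $g$ and $h$, and the implied constant is uniform for $g$ in a bounded subset of $C_c^\infty$.
\end{lemma}

\begin{proof}
Write $\psi(t,y)=\int G(\xi,y)e^{i\xi t}d\xi$ and $Y=1+|y|$. By stationary phase on the circle, $G$ and all its derivatives are $O_A((1+|\xi|)^{-A}Y^{-1/2})$ for every $A$. Take an even cutoff $\chi\in C_c^\infty(-\frac12,\frac12)$ equal to $1$ near $0$, and set
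\[
w(z,y)=\int\chi(h\xi)\,G\big(\xi,\sqrt{1-h^2\xi^2}\,y\big)e^{ih\xi z}\,d\xi .
\]
This is a Herglotz wave, since $(h\xi,\sqrt{1-h^2\xi^2}\,\omega)$ parameterizes a band on $S^2$. For fixed $y$ we have $f(t,y)=\int a(\xi)e^{i\xi t}d\xi$, with
\[
a(\xi)=\chi(h\xi)G\big(\xi,\sqrt{1-h^2\xi^2}\,y\big)-G(\xi,y).
\]
We estimate $a$, omitting a factor which decays rapidly in $\xi$. If $Y\le h^{-2}$, the mean value theorem gives $|a|+|a'|\ll h^2Y^{1/2}\le h$. If $Y>h^{-2}$, then $|a|\ll Y^{-1/2}$ and $|a'|\ll h^2Y^{1/2}$. In both cases Carlson's inequality yields
\[
\|f(\cdot,y)\|_1\ll\|a\|_2^{1/2}\|a'\|_2^{1/2}\ll h .
\]
The same argument applies to the derivatives of $f$. It remains to use $\sum_l|u(t-l)|\le\|u\|_1+\|u'\|_1$.
\end{proof}

\subsection{Chains with arbitrary signs}

\begin{lemma}\label{lem:chain}
Let $\Psi_\theta$, $\theta\in\R$, be a smooth family of planar Herglotz waves with $\Psi_{\theta+\pi}=-\Psi_\theta$. There is a profile $\psi$, supported in $|t|\le1$, such that for every sequence of signs $s_l$,
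\[
\sum_ls_l\psi(t-l,\cdot)=\Psi_{\theta(t)}
\]
for a smooth function $\theta(t)$ with $\theta'=O(1)$. The sum equals $\Psi_0$ on $[l,l+1]$ if $s_l=s_{l+1}=1$.
\end{lemma}

\begin{proof}
Let $\vartheta:[0,1]\to[0,\pi]$ be smooth, equal to $0$ near $0$ and to $\pi$ near $1$. For $0\le t\le1$ put
\[
\psi(t,\cdot)=\tfrac12(\Psi_0+\Psi_{\vartheta(t)}),\qquad
\psi(t-1,\cdot)=\tfrac12(\Psi_0-\Psi_{\vartheta(t)}).
\]
Then $\psi=\Psi_0$ near $t=0$ and $\psi=0$ near $t=\pm1$. On $[l,l+1]$ the sum is $s_l\Psi_0$ if $s_{l+1}=s_l$, and $s_l\Psi_{\vartheta(t-l)}$ otherwise.
\end{proof}

\subsection{Joining two tubes}

Let $J(y)=J_0(|y|)$, where $J_0$ is the Bessel function. Then $|J|+|\nabla J|\ll(1+|y|)^{-1/2}$, and $J_0$ has exactly one zero in $[0,3]$, which is simple. Hence, for large $a$, the wave
\[
D_a(y)=J(y-(a,0))+J(y+(a,0))
\]
has two positive nodal domains which are discs around $\pm(a,0)$. They sweep out two parallel tubes in $\R\times\R^2$.

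\begin{lemma}\label{lem:bridge}
For large $a$ there is a real profile $\psi_*$, supported in $|t|\le1$, such that $\{D_a+\psi_*>0\}$ has a component $\Omega$ with the following properties. It is bounded in $y$, coincides with the two tubes for $|t|\ge1$, and is isotopic with compact support to the two tubes joined by a straight solid bridge. Moreover $\nabla_{t,y}(D_a+\psi_*)\ne0$ on $\partial\Omega$.
\end{lemma}

\begin{proof}
As in \cite{EP}, we use the Lax--Malgrange theorem \cite{Lax}: a solution of $\Delta u+u=0$ near a compact set with connected complement can be approximated there, with derivatives, by entire solutions. Truncating Fourier--Bessel series, we may take these to be Herglotz waves.

We first split one disc into two by perturbing a checkerboard, as in \cite{CS}. The solution $u=\sin(y_1/\sqrt2)\sin(y_2/\sqrt2)$ is positive inside the squares $\pm[0,\pi\sqrt2]^2$, and has non-degenerate saddles at their seven corners. Choose solutions $v_s$, affine in $s\in[-1,1]$, equal to $s$ at the origin and to $-1$ at the other six corners. For small $\epsilon$, the Morse lemma shows that the two squares give rise to one positive nodal disc of $u+\epsilon v_1$, and to two positive nodal discs of $u+\epsilon v_{-1}$, separated by a line. In between there is a single change of topology, when the critical value of the central saddle crosses zero with non-zero speed. All this survives approximation. We obtain a smooth path of Herglotz waves $u_t$, $0\le t\le\frac12$, constant near its ends, along which one disc splits into two.

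Next we join the pair of discs of $u_{1/2}$ to the pair of discs of $D_a$. These discs have analytic boundary and first Dirichlet eigenvalue $1$. Each pair can be deformed to a pair of round discs while keeping these properties. Indeed, translate the discs far apart, replace the Riemann map $\phi$ of each by $\phi(0)+(\phi(s\zeta)-\phi(0))/s$ with $s$ decreasing from $1$ to $0$, and dilate to keep the eigenvalue equal to $1$. This gives a compact path of pairs of disjoint analytic discs, parameterized by $\frac12\le t\le1$. Their positive ground states extend as solutions to neighbourhoods of uniform width and depend continuously on $t$. We normalize them to agree with $u_{1/2}$ and $D_a$ at the ends. Approximate them by Herglotz waves at finitely many closely spaced values of $t$, and interpolate with a partition of unity in $t$. This extends $u_t$ smoothly to $[0,1]$, with $u_t=D_a$ near $t=1$, so that for $t\ge\frac12$ the two nodal discs have regular boundary and move by an isotopy.

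Put $\psi_*(t,\cdot)=u_{|t|}-D_a$ for $|t|\le1$, and let $\Omega$ be the union of the discs above. Applying the same planar isotopy at heights $t$ and $-t$ straightens the two tubes. They are then joined by one handle along an arc in the plane $t=0$, and such an arc is unique up to isotopy.
\end{proof}

\section{Background on lattice points on spheres}\label{sec:lattice}

\subsection{Known results}

Assume that $E\equiv1\bmod4$. By the work of Duke, Golubeva--Fomenko and Duke--Schulze-Pillot \cite{Du,GF,DSP}, the directions of $\vE$ equidistribute with a power saving: there are $\delta_0>0$ and $k_0$ such that
\begin{equation}\label{eq:duke}
\frac1N\sum_{\mu\in\vE}g(\mu/\sqrt E)-\int_{S^2}g\,d\sigma\ll\lambda^{-\delta_0}\|g\|_{C^{k_0}} .
\end{equation}
We fix $\eta=\min(10^{-3},\delta_0/(k_0+2))$.

Benatar and Maffucci \cite{BM} showed that $\vE$ contains $(3+o(1))N^2$ quadruples, and at most $N^{11/3+o(1)}$ sextuples, with sum zero. Thus
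\begin{equation}\label{eq:BM}
\int_{\T^3}r^4\ll N^{-2},\qquad\int_{\T^3}r^6\le N^{-7/3+o(1)} .
\end{equation}
Every plane contains at most $\lambda^{o(1)}$ points of $\vE$, by a theorem of Jarn\'ik (see \cite{BR}). We also use the Riesz energy bound of Rudnick, Wigman and Yesha \cite{RWY},
\begin{equation}\label{eq:riesz}
\sum_{\mu\ne\nu\in\vE}\frac1{|\mu-\nu|}\le N^2\lambda^{-1+o(1)} .
\end{equation}

Finally we need the decoupling theorem of Bourgain and Demeter \cite{BD}. Suppose that $S^2$ is divided into caps $\theta$ of diameter $\asymp R^{-1/2}$, and that $f_\theta$ has Fourier support within $O(1/R)$ of $\theta$. Then, for all $\epsilon>0$,
\begin{equation}\label{eq:decoupling}
\Big\|\sum_\theta f_\theta\Big\|_{L^4(\R^3)}^2\ll_\epsilon R^\epsilon\sum_\theta\|f_\theta\|_{L^4(\R^3)}^2 .
\end{equation}

\subsection{The choice of eigenvalues}

Let $P(t)$ be the number of pairs $\mu,\nu\in\vE$ with $|\mu-\nu|\le t$.

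\begin{lemma}\label{lem:S}
There is an infinite set $\Sc$ of integers $E\equiv1\bmod4$ along which $N/\lambda\to\infty$ and
\begin{equation}\label{eq:pairs}
P(t)\le N+O(t^2\log^2\lambda)\qquad\text{for all }t>0 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $|\mu|^2=|\nu|^2\le X$ and $\mu-\nu=d\xi$, with $d\ge1$ and $\xi$ primitive. Given $d$ and $\xi$, the point $\mu$ lies in a coset of the lattice $\Z^3\cap\xi^\perp$. This lattice has covolume $|\xi|$ and a basis of vectors of length $\ll|\xi|\ll\sqrt X$, so there are $O(X/|\xi|)$ choices of $\mu$. Therefore
\[
\sum_{E\le X}(P(t)-N)\ll X\sum_{d\ge1}\sum_{0<|\xi|\le t/d}\frac1{|\xi|}\ll Xt^2 .
\]
Applying Markov's inequality for dyadic $t$, we see that \eqref{eq:pairs} holds for all but $O(X/\log X)$ of the integers $E\in(X/2,X]$. Taking $t=2\sqrt X$ we also get $\sum_{E\le X}N^2\ll X^2$.

For an odd prime $p$, the congruence $|\mu|^2\equiv-1\bmod p$ has $p^2+p$ solutions. Let $q$ be odd and square-free. Counting lattice points in a shell, we find that for large $X$ the mean of $N$ over those $E\in(X/2,X]$ with $E\equiv1\bmod4$ and $E\equiv-1\bmod q$ is at least $c\sqrt X\prod_{p\mid q}(1+1/p)$, with $c>0$ absolute. Given $K$, choose $q$ so that this exceeds $2K\sqrt X$. By Cauchy--Schwarz, $\gg_qX$ of these $E$ have $N\ge K\sqrt X$. For large $X$ one of them satisfies \eqref{eq:pairs}. Now let $K\to\infty$.
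\end{proof}

From now on $E\in\Sc$. By \eqref{eq:pairs} we have $N\ll\lambda\log\lambda$, so that
\[
\kappa:=\sqrt{\lambda/N}\quad\text{satisfies}\quad\kappa\to0,\quad\kappa=\lambda^{-o(1)} .
\]

\subsection{Moments of $r$ on balls}

Set
\[
M_p(\rho)=\sup_z\rho^{-3}\int_{|x-z|\le\rho}|r(x)|^p\,dx .
\]

\begin{lemma}\label{lem:balls}
For $1/\lambda\le\rho\le1$ we have
\begin{equation}\label{eq:Msmall}
(\lambda\rho)^2M_4(\rho)\le\lambda^{o(1)}\Big(\rho+\frac1{\lambda\rho}\Big).
\end{equation}
For $\lambda^{-\eta}\le\rho\le1$ we have
\begin{equation}\label{eq:Mlarge}
M_2(\rho)\ll\frac1N,\qquad M_4(\rho)\ll\frac1{\rho^3N^2},\qquad M_6(\rho)\le\lambda^{3\eta-7/3+o(1)} .
\end{equation}
\end{lemma}

\begin{proof}
Choose a Schwartz function $\phi_0$ with $|\phi_0|\ge1$ on the unit ball and with Fourier support in the ball of radius $1/2$. Put $\phi(x)=\phi_0((x-z)/\rho)$. Expanding the square gives $\|r\phi\|_2^2\ll\rho^3P(1/\rho)/N^2$. Together with \eqref{eq:pairs} and \eqref{eq:BM}, this proves \eqref{eq:Mlarge}.

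For \eqref{eq:Msmall}, divide $\vE$ into caps $\theta$ of diameter $\asymp\sqrt{\lambda/\rho}$. Let $\theta$ contain $n_\theta$ points, and $P_\theta$ pairs at distance at most $1/\rho$. The functions $f_\theta=\phi\sum_{\mu\in\theta}e(\ip\mu\cdot)$ satisfy
\[
\|f_\theta\|_4^2\le\|f_\theta\|_\infty\|f_\theta\|_2\ll n_\theta(\rho^3P_\theta)^{1/2}.
\]
After rescaling, \eqref{eq:decoupling} applies with $R=\lambda\rho$. By Cauchy--Schwarz and \eqref{eq:pairs},
\[
N^4M_4(\rho)\le\lambda^{o(1)}\sum_\theta n_\theta^2\sum_\theta P_\theta\le\lambda^{o(1)}\,\frac\lambda\rho\Big(\lambda+\frac1{\rho^2}\Big),
\]
which gives \eqref{eq:Msmall}.
\end{proof}

\section{The moments of $r$ along a graph}\label{sec:moments}

In this section we prove Proposition~\ref{prop:transfer}. Implied constants may depend on all the data in its statement, except $E$. For a matrix $A=(a_{ij})$ write
\[
\|A\|_4=\Big(\sum_{i,j}|a_{ij}|^4\Big)^{1/4},\qquad
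\|A\|_\col=\max_j\Big(\sum_i|a_{ij}|^2\Big)^{1/2}.
\]
The signs come from the following lemma, proved in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:signs}
Let $A_1,\dots,A_K$ be real matrices with $n$ columns and at most countably many rows. There is $s\in\{\pm1\}^n$ such that, for all $k$ and all $0<\theta\le1$,
\[
\|A_ks\|_\infty\ll\frac k\theta\,\|A_k\|_\col^{1-\theta}\|A_k\|_4^\theta ,
\]
with an absolute implied constant.
\end{lemma}

\subsection{A majorant for the tails}

Define
\[
r^*(x)=\sum_{q\in\Z^3}(1+|q|)^{-4}|r(x+q/\lambda)| .
\]
Extend a density $g$ to a function supported near $S^2$, and expand it in a Fourier series $\sum_q\hat g(q)e^{i\ip q\omega}$ on $[-\pi,\pi]^3$. Then $w^E(x)=\sum_q\hat g(q)r(x+q/\lambda)$, whence $|w^E|\ll\|g\|_{C^4}\,r^*$. Applying this to $(i\omega)^\gamma g$ we get, for every multi-index $\gamma$,
\begin{equation}\label{eq:majorant}
\lambda^{-|\gamma|}|\partial^\gamma w_j^E(x)|\ll(1+|\gamma|)^4\,r^*(x).
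\end{equation}
Let $T$ be the $n\times n$ matrix with entries $r^*(x_i-x_j)$ if $|x_i-x_j|>\lambda^{\eta-1}$, and $0$ otherwise.

\begin{lemma}\label{lem:split}
The graph $\Gamma$ can be chosen so that a partition of the entries of $T$ gives $T=B_1+B_2+B_3+\sum_{k\ge1}T_k$, where
\begin{enumerate}
\item $\|B_1\|_4\le\lambda^{-\eta/5}$;
\item $\|B_2\|_\col\le\lambda^{-\eta/5}$;
\item $B_3$ has at most $\lambda^{20\eta}$ non-zero columns, and its entries are at most $\lambda^{-1/20}$;
\item $\|T_k\|_\col\ll k2^{-k/2}\kappa$ and $\|T_k\|_4\ll2^k\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\tau$ is small. Move the vertices independently and uniformly in balls of radius $\tau$, and parameterize each edge affinely by $[0,1]$. If $x_i$ and $x_j$ have parameters $t$ and $t'$, define a non-random number $d_{ij}$ as follows. It is $|t-t'|$ if the two points belong to the same edge. It is $\max(t,t')$ if they belong to adjacent edges, both parameterized from the common vertex. It is $1$ if the edges are disjoint.

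In all cases $|x_i-x_j|\asymp d_{ij}$, and some vertex enters $x_i-x_j$ with a coefficient of size at least $d_{ij}/2$. So $x_i-x_j$ has density $O(d_{ij}^{-3})$, and Minkowski's inequality gives
\begin{equation}\label{eq:expect}
\E\,r^*(x_i-x_j)^p\ll M_p(d_{ij}).
\end{equation}
Call $j$ {\em inner} if its parameter lies in $[\lambda^{-5\eta},1-\lambda^{-5\eta}]$. Below, $\rho$ runs over powers of $2$.

Let $B_1$ consist of the pairs on different edges with $d_{ij}\le\lambda^{-\eta}$, together with all pairs with $d_{ij}>\lambda^{-\eta}$ and $j$ not inner. There are $O((\lambda\rho)^2)$ pairs of the first kind with $d_{ij}\asymp\rho$, and $O(\lambda^{2-5\eta})$ pairs of the second kind. By Lemma~\ref{lem:balls},
\[
\E\|B_1\|_4^4\ll\sum_{\lambda^{\eta-1}\ll\rho\ll\lambda^{-\eta}}(\lambda\rho)^2M_4(\rho)+\frac{\lambda^{2-2\eta}}{N^2}\le\lambda^{-\eta+o(1)} .
\]

Let $B_2$ consist of the pairs on the same edge with $d_{ij}\le\lambda^{-\eta}$. If $u$ is the vector joining the ends of an edge $I$, the entries for this edge are $r^*(lu/m_I)$ with $l\in\Z$. A single sum over $l$ therefore bounds all its columns, and
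\[
\E\|B_2\|_\col^2\ll\sum_{\lambda^{\eta-1}\ll\rho\ll\lambda^{-\eta}}\lambda\rho\,M_4(\rho)^{1/2}\le\lambda^{-\eta/2+o(1)} .
\]

The remaining pairs have $d_{ij}>\lambda^{-\eta}$ and $j$ inner. Let $T_k'$ consist of those with $\rho/2<d_{ij}\le\rho$, where $\rho=2^{1-k}$. By \eqref{eq:Mlarge},
\[
\E\|T_k'\|_4^4\ll2^{3k}\kappa^4,
\]
and the expected sum of the sixth powers of the entries of all the $T_k'$ is at most $\lambda^{3\eta-1/3+o(1)}$. As for $B_2$, the part of $T_k'$ coming from pairs on the same edge has expected squared column norm $O(\lambda\rho/N)=O(\rho\kappa^2)$.

It remains to bound the contribution to a column $j$ of $T_k'$ from an edge $I$ other than that of $x_j$. The relevant rows are among the points $p+lu/m_I$ with $0\le l\le\rho m_I$, where $p$ is an end of $I$. Let $\chi$ be a Schwartz function with compact Fourier support and $|\chi|\ge1$ on $[-1,1]$. The function $t\mapsto\chi(t/\rho)r(z+tu)$ has frequencies $O(\lambda)$, so the Plancherel--P\'olya inequality gives
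\[
\sum_{0\le l\le\rho m_I}r(z+lu/m_I)^2\ll\lambda\int|\chi(t/\rho)|^2r(z+tu)^2\,dt=\|\chi\|_2^2\,\rho\kappa^2+Q(z),
\]
where, separating the diagonal terms as in \cite{RWY},
\[
Q(z)=\frac{\lambda\rho}{N^2}\sum_{\mu\ne\nu}\widehat{|\chi|^2}\big(\rho\ip{\nu-\mu}u\big)\,e(\ip{\mu-\nu}z).
\]
A given term is non-zero with probability $O(1/(\rho|\mu-\nu|))$. Each difference $\mu-\nu$ occurs at most $\lambda^{o(1)}$ times, because it confines $\mu$ to a plane. Hence Parseval's identity and \eqref{eq:riesz} give
\[
\E\int_{\T^3}Q^2\le\frac{\lambda^{2+o(1)}}{N^4}\sum_{\mu\ne\nu}\frac1{|\mu-\nu|}\le\lambda^{-1+o(1)} .
\]
The same bound holds for $Q^*$, defined from $Q$ as $r^*$ is from $r$. By Cauchy--Schwarz in $q$, the edge $I$ contributes $O(\rho\kappa^2+Q^*(p-x_j))$ to the squared norm of the column.

Call an inner index $j$ {\em bad} if $Q^*(p-x_j)>\lambda^{-2\eta}$ for some such $I$, $p$ and $\rho$. The edge of $x_j$ has an end which is not on $I$. So, conditionally on $I$, the point $x_j$ has density $O(\lambda^{15\eta})$. By Chebyshev's inequality the expected number of bad indices is at most $\lambda^{19\eta+o(1)}$. Let $B_3$ consist of the bad columns of all the $T_k'$, and let $T_k$ be the rest of $T_k'$. Note that $\lambda^{-2\eta}\ll\rho\kappa^2$.

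Finally, apply Markov's inequality to all the expectations above, allowing a factor $Ck^2$ in the bounds for $T_k'$, with $C$ large. Then (i)--(iv) hold simultaneously with positive probability.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:transfer}}

Take $\Gamma$ from Lemma~\ref{lem:split}. Consider the matrix with rows $(i,\gamma)$ and columns $j$ whose entries are
\[
(2\lambda)^{-|\gamma|}\,\partial^\gamma w_j^E(x_i-x_j)\quad\text{if }|x_i-x_j|>\lambda^{\eta-1},
\]
and $0$ otherwise, with real and imaginary parts placed in separate rows. Partition its entries in the same way as those of $T$. By \eqref{eq:majorant}, and since $2^{-|\gamma|}(1+|\gamma|)^4$ is summable, the pieces obey (i)--(iv) up to constant factors. We keep the same names for them.

Apply Lemma~\ref{lem:signs} to $B_1,B_2,T_1,T_2,\dots$, with $\theta=1$ for $B_1$, $\theta=\eta/2$ for $B_2$, and $\theta=1/4$ for $T_k$. As $\|B_2\|_4\le n^{1/4}\|B_2\|_\col$, we get
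\[
\|B_1s\|_\infty\ll\lambda^{-\eta/5},\qquad
\|B_2s\|_\infty\ll\lambda^{-\eta/5+\eta/8},\qquad
\|T_ks\|_\infty\ll k^22^{-k/8}\kappa .
\]
Trivially $\|B_3s\|_\infty\ll\lambda^{20\eta-1/20}$. The sum of all these bounds is $o(1)$. Every entry of the matrix is also $o(1)$, so we may reset $O(1)$ of the signs.

Thus the terms of $F(x_i+y/\lambda)$ with $|x_i-x_j|>\lambda^{\eta-1}$ add up to an entire function whose derivative of order $\gamma$ at $y=0$ is $o(1)2^{|\gamma|}$, uniformly in $i$ and $\gamma$. By Taylor expansion it is $o(1)$ in $C^1(\{|y|\le R\})$.

There are $O(\lambda^\eta)$ other terms. By \eqref{eq:duke}, each of them differs from the corresponding term of \eqref{eq:transfer} by $O(\lambda^{k_0\eta-\delta_0})$ in $C^1$. Since $(k_0+1)\eta<\delta_0$, the proposition follows. \qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Nodal domains}

\begin{proof}[Proof of Theorem~\ref{thm:domains}]
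We choose parameters in the following order: $b$ large; $a\ge10b$ and the profile $\psi_*$ of Lemma~\ref{lem:bridge}; $h$ small; an angle $\alpha$ much smaller than $h$; the graph $\Gamma_0$; $\tau$ small; and finally $E$ large.

\smallskip
{\em The graph.} A handlebody of positive genus is a regular neighbourhood of a chain of circles, which is a graph with vertices of degree $2$ and $4$. After an isotopy and a fine subdivision, $H$ is therefore a regular neighbourhood of a graph $\Gamma_0$ with short straight edges, such that:
\begin{itemize}
\item At a vertex of degree $2$ the direction turns by less than $\alpha$.
\item At a vertex of degree $4$ there are orthogonal unit vectors $\mathbf v,\mathbf n$ for which the edges form an upper and a lower pair. The edges of each pair leave in directions within $\alpha$ of $\mathbf v$ and of $-\mathbf v$. These directions have positive $\mathbf n$-component for the upper pair, and negative $\mathbf n$-component for the lower pair.
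\item No edge joins two vertices of degree $4$.
\end{itemize}
These conditions, and the isotopy class, persist under small movements of the vertices. Let $\Gamma$ be given by Proposition~\ref{prop:transfer}, with $c_I$ equal to $h$ times the length of $I$ in $\Gamma_0$.

Dilate the torus by $\lambda$. The division points of $I$ are then spaced by $1/h_I$, where $|h_I/h-1|<\alpha$. Use orthonormal coordinates $(z,y)\in\R\times\R^2$ along $I$ and put $t=h_Iz$, so that the division points are $t=0,1,\dots,m_I$, $y=0$. If $I$ has an end of degree $4$, take the $y_1$-axis within $O(\alpha)$ of $\mathbf n$, and set $o_I=(a,0)$ for an upper edge and $o_I=(-a,0)$ for a lower one. Otherwise set $o_I=0$.

\smallskip
{\em The packets.} Let $\omega_\theta=(\cos\theta,\sin\theta)$, and let $\psi_I$ be the profile given by Lemma~\ref{lem:chain} for
\[
\Psi_\theta(y)=J(y-o_I-b\omega_\theta)-J(y-o_I+b\omega_\theta).
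\]
Fix a smooth $\zeta\ge0$ with $\zeta(t)=0$ for $t\le-1$ and $\zeta(t)+\zeta(-t)=1$. We require the first five and the last five signs on each edge to be $1$, and put
\[
U_I(t,y)=\psi_I^-(t,y)+\sum_{l=1}^{m_I-1}s_l\psi_I(t-l,y)+\psi_I^+(t-m_I,y).
\]
The profile $\psi_I^-$ is supported in $[-1,3]$ and is chosen as follows. For $t\le2$ we want $U_I=\zeta(t)J(y-o)$, where $o=o_I$ if this end has degree $4$, and $o=0$ otherwise. For $2\le t\le3$ we move the centre of $J$ along a segment from $o$ to $o_I+b\omega_0$, while switching on a negative copy displaced from it by $-2b\omega_0$. At $t=3$ we have reached $\Psi_0$. The other end is treated symmetrically. Only finitely many profiles occur, and they depend only on $a$ and $b$. For every choice of the remaining signs,
\begin{equation}\label{eq:U}
U_I(t,y)=\zeta(t)\zeta(m_I-t)\big(J(y-c(t))-\beta(t)J(y-\tilde c(t))\big),
\end{equation}
with $c,\tilde c,\beta$ smooth and of bounded derivative, $|c-\tilde c|=2b$ and $0\le\beta\le1$.

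At each division point place the wave which Lemma~\ref{lem:packet} attaches to the corresponding profile, with parameter $h_I$. At each vertex of degree $4$, add the wave attached to $\psi_*$ to one of the four end packets. Proposition~\ref{prop:transfer} now provides the signs and a real eigenfunction $F$.

\smallskip
{\em The nodal domains.} Consider a point at bounded distance from the dilated graph. The sum in \eqref{eq:transfer} involves only edges through a single vertex. By Lemma~\ref{lem:packet} we may replace its waves by their profiles, with total error $O_{a,b}(h)$. On these edges, the profiles left out of the sum vanish at the point, except for $O(1)$ of them which have $|y|\gg\lambda^\eta$ and are thus $o(1)$. So $F$ is the sum of the $U_I$ over these edges, and of $\psi_*$ if present, up to an error $O_{a,b}(h)+o(1)$. As $\alpha\le h$, this holds in $C^1$ with respect to the coordinates $(t,y)$ of any of the edges.

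Near a vertex, where $|t|\le2$ and $y$ is bounded, the identity $\zeta(t)+\zeta(-t)=1$ shows that this sum converges in $C^1$ as $\alpha\to0$. The limit is $J$ if the degree is $2$, and $D_a+\psi_*$ if the degree is $4$. Hence $\{F>0\}$ contains there a small perturbation of a round tube, or of the domain $\Omega$, with regular boundary.

Elsewhere along $I$, consider the tube $|y-c(t)|\le3$. On it $\psi_*$ vanishes, and so does the function $U_{I'}$ of the edge continuing $I$. The negative term in \eqref{eq:U} is $O(b^{-1/2})$. Near a vertex of degree $4$, the centres $c,\tilde c$ of the upper and of the lower edges lie on opposite sides of the plane $\mathbf n^\perp$, at distance at least $a/2$ from it. So the other pair contributes $O(a^{-1/2})$. Therefore
\[
F=J(y-c(t))+O(b^{-1/2})+O_{a,b}(h)+o(1),
\]
and likewise for the $y$-derivatives. In every cross-section of the tube, $\{F>0\}$ is thus a disc with regular boundary, and $F<0$ on $|y-c(t)|=3$.

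These pieces fit together into one nodal domain for each component of $\Gamma$. The closures form a regular neighbourhood of the graph made of the curves $y=c(t)$ and a straight bridge at each vertex of degree $4$. Straightening the curves and contracting the bridges, which does not change the isotopy class of the neighbourhood, we recover $\Gamma$.
\end{proof}

\subsection{Nodal lines}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
Choose $h$ small and then $\alpha$ much smaller. Orient $L$, and let $\Gamma_0$ be a fine inscribed polygonal link with turning angles less than $\alpha$. We repeat the construction above, using positively oriented frames which follow the orientation of $L$, with
\[
V(y)=J_1(|y|)\frac{y_1+iy_2}{|y|},\qquad\Psi_\theta=e^{i\theta}V .
\]
The planar Herglotz wave $V$ has exactly one zero in $|y|\le1$, which is non-degenerate. The frames of consecutive edges differ, up to $O(\alpha)$, by a rotation about the axis, and this multiplies $V$ by a constant phase. We choose the end profiles so that
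\[
U_I(t,y)=\zeta(t)\zeta(m_I-t)e^{i\theta(t)}V(y),
\]
with $\theta$ constant for $t\le2$ and for $t\ge m_I-2$, and with the phases matching at each vertex. These profiles lie in a fixed bounded family.

As before, near each edge $F$ differs from $e^{i\theta(t)}V(y)$ by $O(h)+o(1)$ in $C^1$, once $\alpha$ is small enough. The $z$-derivative of the main term is $O(h)$. By the implicit function theorem, the zeros of $F$ in $|y|\le1$ form a single regular curve, which is a graph of slope $O(h)$ over the edge. These curves join up into a link with the required properties.
\end{proof}

\subsection{A surface which is never nodal}

\begin{proof}[Proof of Theorem~\ref{thm:obstruction}]
We work in the cover $M=\T^2\times\R$, with deck translation $\mathbf e=(0,0,1)$. Let $X_0$ be the half-space $\{x_3\le0\}$ with a small solid handle attached on top. Choose an arc which starts on the flat part of $\partial X_0$, rises to height $1$, runs once through the inside of the handle of $X_0+\mathbf e$, and returns to the flat part of $\partial X_0$. Apart from its ends, the arc lies in $\operatorname{int}(X_0+\mathbf e)\setminus X_0$. We keep the handle and the arc above a small disc in $\T^2$. Attach a thin solid handle to $X_0$ along the arc, and call the result $X$.

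Since $X\subset\operatorname{int}(X+\mathbf e)$, the surface $\partial X$ projects to an embedded orientable surface $\Sigma\subset\T^3$ of genus three. The space
\[
W=\ker\big(H_1(X;\R)\to H_1(M;\R)\big)
\]
has dimension two. The inclusion $X\subset X+\mathbf e$ is {\em non-zero} on $W$, since it takes the loop through the second handle to a loop passing once through the first. These properties are preserved by isotopies of $\T^3$. So suppose that, after an isotopy, $\Sigma$ is a nodal component of an eigenfunction $F$.

Write $E=4^kE'$ with $4\nmid E'$. Every $\mu\in\vE$ is $2^k$ times an integer vector whose coordinate sum has the parity of $E'$. Hence $F(x+v)=\pm F(x)$ for $v=2^{-k-1}(1,1,1)$. It follows that the translates of $\partial X$ by integer combinations of $v$ and $\mathbf e$ are pairwise equal or disjoint. Each of them is connected and separates the two ends of $M$, so the corresponding translates of $X$ are nested. Comparing heights, and noting that $2v=\mathbf e$ in $M$ when $k=0$, we get
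\[
X\subset X+v\subset X+2v\subset X+\mathbf e .
\]

The map $x\mapsto x-v$ takes $X$ into itself and induces an endomorphism $S$ of $W$. A cycle representing an element of $W$ bounds a compact chain in $M$, and the translate of this chain by $-jv$ lies in $X$ for large $j$. Thus $S$ is nilpotent, and as $\dim W=2$ we have $S^2=0$. This says that the inclusion $X\subset X+2v$ is zero on $W$. Then so is the inclusion $X\subset X+\mathbf e$, a contradiction.
\end{proof}

\appendix
\section{A vector balancing inequality}\label{sec:appendix}

Here we prove Lemma~\ref{lem:signs}. We use the partial colouring theorem in the form given by Lovett and Meka \cite{LM}, letting their accuracy parameter tend to zero. Let $v_i\in\R^m$ and $c_i\ge0$ be finitely many vectors and numbers with
\begin{equation}\label{eq:budget}
\sum_i\exp(-c_i^2/16)\le m/16 .
\end{equation}
Then for every $x\in[-1,1]^m$ there is $x'\in[-1,1]^m$, with at least $m/2$ coordinates equal to $\pm1$, such that $|\ip{v_i}{x'-x}|\le c_i|v_i|$ for all $i$.

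There are finitely many sign vectors, so it suffices to treat matrices with finitely many rows. Start from $x=0$. At each stage apply the theorem to the $m$ coordinates which are not yet $\pm1$, so that $m$ at least halves.

We describe the constraints coming from $A_k\ne0$. Put $\beta=1/(100k^2)$, $C=\|A_k\|_\col$ and $D=\|A_k\|_4$. Order the rows by decreasing $\ell^4$ norm, and let $v_i$ be the restriction of row $i$ to the $m$ free coordinates. Then
\[
|v_i|\le D(m/i)^{1/4},\qquad\sum_i|v_i|^2\le mC^2 .
\]
We constrain each non-zero $v_i$ twice. The first threshold is
\[
c_i=\begin{cases}0,&i\le\beta m,\\[2pt]
8\big(1+\log(i/\beta m)\big)^{1/2},&i>\beta m.\end{cases}
\]
These thresholds contribute at most $\beta m+e^{-4}\sum_{i>\beta m}(\beta m/i)^4\le2\beta m$ to \eqref{eq:budget}. The second threshold is $4C/(\sqrt\beta\,|v_i|)$. As $e^{-t}\le1/t$, these contribute at most $\beta\sum_i|v_i|^2/C^2\le\beta m$. Since $3\sum_k1/(100k^2)<1/16$, condition \eqref{eq:budget} holds for all the matrices together.

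Fix a row $i$ of $A_k$. Its inner product with $x$ does not change while $\beta m\ge i$. Number the later stages by $l=0,1,\dots$, so that $\beta m/i\le2^{-l}$ at stage $l$. The two constraints bound the change at that stage by
\[
\ll\min\big(\beta^{-1/4}2^{-l/8}D,\ \beta^{-1/2}C\big)\ll k\,C^{1-\theta}D^\theta\,2^{-l\theta/8}.
\]
Summing over $l$ proves Lemma~\ref{lem:signs}. \qed

\end{document}
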